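\documentclass[pra,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand\nbar{\bar n}
\newcommand\dw{\delta\omega}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\ev[1]{\langle #1\rangle}
\newcommand\eqn[1]{Equation~\ref{eq:#1}}

\begin{document}

\title{The least dissipation needed to measure an electron
with a mechanical resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mechanical electroscope detects an electron by the shift $\dw$ it causes
in the resonance of a cantilever with damping rate $\gamma$. We find how
much such a device can learn at nonzero temperature, when its drive,
detection and feedback are limited only by quantum mechanics. The relative
entropy between the records for the two charge states is at most
$(\dw/\gamma)^2$ times the entropy produced by friction in the cantilever.
This holds at every temperature, for shifts of any size, and for entangled
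and non-Gaussian probes. The bound is tight. The least entropy produced, for
a given charge state, by a readout with error probability $\eps$ is
$k_B(\gamma/\dw)^2(1-2\eps)\ln[(1-\eps)/\eps]$, and a single protocol comes
within $k_B$ of this for both states. Limits on the mutual information, the
remaining charge uncertainty and the work follow.
\end{abstract}

\maketitle

\section{Introduction}

Many solid state qubits are read by converting their state into the presence
or absence of one electron, as in Kane's nuclear spin computer~\cite{kane}.
A small cantilever can detect that electron, because a nearby charge shifts
its resonance~\cite{cr98}. With a microwave cavity in place of the
cantilever, the same principle is used to read superconducting circuits. In
each case the resonator is damped by a bath at nonzero temperature, and one
would like to know how good the measurement can be made.

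Polkinghorne and Milburn~\cite{pm} studied a cantilever that is driven
steadily and read by homodyne detection. They calculated the decoherence
rate of a charge superposition, and showed that at zero temperature and
small shift the uncertainty in the charge falls at nearly the same rate.
They left open the conditional dynamics at nonzero temperature, and measures
of performance such as the mutual information. The decoherence rate is now
known in closed form at all temperatures~\cite{dk,cu}, and the zero
temperature trajectories are well understood~\cite{gambetta}. However,
decoherence is a poor guide to what a warm electroscope learns. Thermal
motion dephases the charge even when the cantilever is in equilibrium with
its readout line, and the outgoing field is then the same for both charge
states.

Several limits on the measurement itself are known. Classical treatments
give the thermomechanical limit to frequency resolution for linear
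oscillators~\cite{eyr,wang}, and relate the phase diffusion of a
self-sustained oscillator to its entropy production~\cite{ham}. For
arbitrary quantum control, G\'orecki \emph{et al.}~\cite{gorecki} bounded the
Fisher information for the frequency in terms of the time and the phonon
number, using the method of~\cite{dcs}. That bound concerns infinitesimal
shifts. For telling two dynamics apart, Salzmann \emph{et
al.}~\cite{salzmann} showed in finite dimensions that fast control gives an
infinite error exponent per unit time whenever the drift operators differ by
a term outside the span of the identity and the jump operators. A frequency
shift is a term of this kind, so time alone should not be expected to limit
the error. For semitransparent objects the number of absorbed photons has
been used as the cost instead~\cite{mmp}.

Entropy production is known to limit the response of classical Markov
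processes to changes in their rates~\cite{pae,ape,kwon}. The closest quantum
results we know bound it in terms of the Fisher information of a Gaussian
steady state~\cite{yh}, or relate Fisher information to the work done by a
unitary perturbation of a thermal state~\cite{ckm}. These concern particular
families of probe states, rather than the whole record of an arbitrary
measurement.

Here we show that entropy production governs every measurement that the
electroscope can make. Let $P_h$ be the distribution of the record when the
charge is $h\in\{0,1\}$, and write $h'=1-h$. Let $\Sigma_h$ be the mean
entropy produced by mechanical friction, in units of $k_B$, and let $\Delta$
be the frequency shift divided by the mechanical damping rate. We prove that
the relative entropy of the records obeys
\begin{equation}
  \label{eq:main}
  D(P_h\|P_{h'})\le\Delta^2\,\Sigma_h
\end{equation}
for all drives, detectors, quantum memories and feedback laws. We also
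construct protocols that reach this bound. Among all readouts whose two error
probabilities are at most $\eps<1/2$, we find
\begin{equation}
  \label{eq:cost}
  \inf\Sigma_h=\frac{d(\eps)}{\Delta^2},
  \qquad
  \frac{d(\eps)}{\Delta^2}\le\inf\max(\Sigma_0,\Sigma_1)
     \le\frac{d(\eps)}{\Delta^2}+1,
\end{equation}
where
\begin{equation}
  d(\eps)=(1-2\eps)\ln\frac{1-\eps}{\eps}.
\end{equation}
These statements hold for every $\Delta$ and every positive temperature.

\section{The Mechanical Electroscope}
\label{sec:model}

We use the model of~\cite{pm}, in which the measurement conserves the
charge. The two diagonal blocks of the density operator then evolve
independently of the coherence between them. The statistics of the record
are therefore the same for a superposition of charges as for a mixture, and
the conditional charge probabilities follow Bayes' rule.

Let $c$ be the annihilation operator of the cantilever. In a frame rotating
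at its bare frequency $\omega_0$, the cantilever obeys
\begin{equation}
  \label{eq:master}
  \dot\rho={\cal L}_h\rho
  =-ih\,\dw\,[c^\dagger c,\rho]
   +\gamma_h(\nbar+1){\cal D}[c]\rho+\gamma_h\nbar\,{\cal D}[c^\dagger]\rho ,
\end{equation}
where ${\cal D}[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The bath
has temperature $T>0$. With $\beta=\hbar\omega_0/k_BT$, its occupation is
$\nbar=1/(e^\beta-1)$, and the equilibrium state of one mode is
$\tau=(1-e^{-\beta})e^{-\beta c^\dagger c}$.

The rates $\gamma_h>0$ describe mechanical damping only. The electrical
readout will be part of the apparatus. It costs nothing to let the charge
change the damping as well as the frequency, so we define
\begin{equation}
  k_h=\frac{\gamma_h}{2}+ih\,\dw,\qquad
  \Delta^2=\frac{|k_0-k_1|^2}{\gamma_0\gamma_1},
\end{equation}
and assume $k_0\ne k_1$. In the model of~\cite{pm},
$\gamma_0=\gamma_1=\gamma_M$ and $\Delta=\dw/\gamma_M$.

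The solution of \eqn{master} is a thermal attenuator. For complex $z$ with
$|z|\le1$, let $\Lambda_z$ be the channel that mixes $c$ with a bath mode $a$
in the state $\tau$, so that $c\to zc+ya$ with $|z|^2+|y|^2=1$, and then
discards the bath mode. The phase of $y$ is immaterial, and
\begin{equation}
  \Lambda_{z_1}\Lambda_{z_2}=\Lambda_{z_1z_2},\qquad
  \Lambda_z\tau=\tau,\qquad
  e^{t{\cal L}_h}=\Lambda_{\exp(-k_ht)} .
\end{equation}

The apparatus $M$ is any quantum system with a separable Hilbert space. It
includes the transmission lines, amplifiers and memories. A \emph{protocol}
starts from a state of cantilever and apparatus that does not depend on the
charge. It alternates finitely many waits, during which the cantilever obeys
\eqn{master}, with instantaneous channels on cantilever and apparatus. These
channels are arbitrary, except that they do not depend on the charge and
keep the mean phonon number finite. A final measurement produces the record.

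Intermediate results can be stored in $M$, so this includes feedback. It
includes early stopping too, since the cantilever can be reset to $\tau$ and
left alone. Continuous driving and monitoring, and tests of unbounded
duration, are limits of protocols. \eqn{main} survives any such limit in
which $\Sigma_h$ converges and the records converge in distribution, because
relative entropy is lower semicontinuous.

To define the cost, write $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$. For a
joint state $\rho$, with marginal $\rho_M$ on the apparatus, put
\begin{equation}
  F(\rho)=D(\rho\,\|\,\tau\otimes\rho_M).
\end{equation}
This is the excess free energy of the cantilever, in units of $k_BT$,
including that stored in correlations with the apparatus. It is finite when
the mean phonon number is finite, and it cannot increase during a wait. If
the $j$th wait lasts a time $t_j$ and starts from $\rho_h^{(j)}$, we set
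\begin{equation}
  \label{eq:sigma}
  \Sigma_h=\sum_j\left[F\big(\rho_h^{(j)}\big)
      -F\big(e^{t_j{\cal L}_h}\rho_h^{(j)}\big)\right].
\end{equation}
This is the usual entropy production~\cite{spohn}. When the entropies are
finite, each term is the heat given to the bath, divided by $k_BT$, plus the
change in the entropy of cantilever and apparatus.

The cost has to be paid in work. Suppose the apparatus has a Gibbs state
$\tau_M$ at temperature $T$, and put
\begin{equation}
  \label{eq:G}
  G(\rho)=D(\rho\,\|\,\tau\otimes\tau_M)=F(\rho)+D(\rho_M\|\tau_M).
\end{equation}
A wait leaves $\rho_M$ unchanged, so it lowers $G$ by exactly its
contribution to $\Sigma_h$. A unitary operation raises $G$ by the mean work
done, divided by $k_BT$. If everything starts in equilibrium and is driven
unitarily, $G$ starts at zero and stays nonnegative. The mean work is then
$W_h\ge k_BT\,\Sigma_h$.

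It is useful to see how the scheme of~\cite{pm} compares with \eqn{main}.
Couple the cantilever at rate $\gamma_E$ to a line at temperature $T$, and
drive it at $\omega_0$ with strength ${\cal E}$. Its steady amplitudes are
$\alpha_h=-2i{\cal E}/(\gamma_M+\gamma_E+2ih\,\dw)$. All the noise inputs have
the same temperature, so cantilever and line are in a product of displaced
thermal states, and $\dot\Sigma_h=\beta\gamma_M|\alpha_h|^2$. With the best
local oscillator phase, the homodyne current is white noise of strength
$2\nbar+1$ about means that differ by $2\sqrt{\gamma_E}\,|\alpha_0-\alpha_1|$.
The relative entropy therefore grows at the rate
\begin{equation}
  \label{eq:homodyne}
  \dot D(P_1\|P_0)=\frac{\gamma_E|\alpha_0-\alpha_1|^2}{\nbar+\frac12}
  =\frac{4\gamma_E\gamma_M}{(\gamma_E+\gamma_M)^2}\,
   \frac{\tanh(\beta/2)}{\beta/2}\;\Delta^2\,\dot\Sigma_1 .
\end{equation}
Neither of the first two factors exceeds one. We now show that no other
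scheme can make their product exceed one.

\section{Unconditional description of the measurement}
\label{sec:bound}

For each value of the charge, cantilever and apparatus have a single density
operator, averaged over results, in which the record is stored. We will
follow the relative entropy between these two operators.

We need two standard facts, which hold in infinite dimensions and with
values in $[0,\infty]$~\cite{op}. Relative entropy does not increase when one
channel is applied to both arguments; we call this data processing. Also,
for any state $\Omega$ of a system $X$ and a mode $a$, and any state $\sigma$
of $X$,
\begin{equation}
  \label{eq:chain}
  D(\Omega\,\|\,\sigma\otimes\tau)
  =D(\Omega_X\|\sigma)+D(\Omega\,\|\,\Omega_X\otimes\tau).
\end{equation}
This is the conditional expectation property, Theorem~5.15 of~\cite{op}. It
also gives the second equality in \eqn{G}.

Moving a parameter into the environment is a familiar device in noisy
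metrology~\cite{escher}, and entropy production is known to measure
correlations with the bath~\cite{elb}. We combine these ideas. A change in
the resonance can be imitated by correlating the cantilever with the bath
mode that is about to damp it. Friction has just created suitable
correlations with the previous bath mode, so we use that mode a second time,
with a different phase.

Take complex numbers $z\ne z'$ with $|z|,|z'|<1$, and any complex $p$ with
\begin{equation}
  \label{eq:p}
  \frac1{|p|^2}-1=\frac{|z-z'|^2}{1-|z'|^2}.
\end{equation}
Put $y=p(z-z')/\sqrt{1-|z'|^2}$, so that $|p|^2+|y|^2=1$. Let $V$ and $U$ be
the beam splitters
\begin{equation}
  V:\ \begin{pmatrix}c\\a\end{pmatrix}\to
      \begin{pmatrix}p&-y^*\\ y&p^*\end{pmatrix}
      \begin{pmatrix}c\\a\end{pmatrix},
  \qquad
  U:\ c\to z'c+\sqrt{1-|z'|^2}\;a .
\end{equation}
With the bath mode in the state $\tau$, $V$ alone implements $\Lambda_p$ and
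$U$ alone implements $\Lambda_{z'}$. If $V$ is followed by $U$ on the same
bath mode, the coefficient of $c$ in the output is
\begin{equation}
  z'p+\sqrt{1-|z'|^2}\;y=pz,
\end{equation}
so together they implement $\Lambda_{pz}$.

Let $\rho$ and $\sigma$ be states of cantilever and apparatus, with $F(\rho)$
finite, and put $\Omega=V(\rho\otimes\tau)V^\dagger$. Applying $U$ and
discarding the bath mode takes $\Omega$ to $\Lambda_{pz}\rho$, and takes
$\sigma\otimes\tau$ to $\Lambda_{z'}\sigma$. Data processing and \eqn{chain}
give
\begin{equation}
  D(\Lambda_{pz}\rho\,\|\,\Lambda_{z'}\sigma)
  \le D(\Omega\,\|\,\sigma\otimes\tau)
  =D(\Lambda_p\rho\,\|\,\sigma)+C,
\end{equation}
where $C=D(\Omega\,\|\,\Lambda_p\rho\otimes\tau)$ does not depend on $\sigma$.

To evaluate $C$, use \eqn{chain} with $\sigma=\tau\otimes\rho_M$. The right
side is $F(\Lambda_p\rho)+C$. The left side is $F(\rho)$, because $V$
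conserves the total number of quanta and so commutes with $\tau\otimes\tau$.
Therefore
\begin{equation}
  \label{eq:step}
  D(\Lambda_{pz}\rho\,\|\,\Lambda_{z'}\sigma)
  \le D(\Lambda_p\rho\,\|\,\sigma)+F(\rho)-F(\Lambda_p\rho).
\end{equation}
No approximation has been made, and nothing has been assumed about the form
of either state.

We now build a wait of length $t$ from many such steps. Fix $h$, and write
$\rho_r=e^{r{\cal L}_h}\rho$ and $F_r=F(\rho_r)$. The function $F_r$ is finite
and nonincreasing. Fix an integer $m>\Delta^2+1$. For a large integer $J$,
put
\begin{equation}
  u=\frac{t}{J+m},\qquad z=e^{-k_hu},\qquad z'=z\,e^{(k_h-k_{h'})t/J}.
\end{equation}
As $J\to\infty$ we have $z=1-k_hu+O(u^2)$ and $z'=1-k_{h'}u+O(u^2)$. In
particular $z\neq z'$ and $|z'|<1$ for large $J$. Choose $s>0$ so that
$p=e^{-k_hs}$ satisfies \eqn{p}. Then
\begin{equation}
  \label{eq:s}
  e^{\gamma_hs}-1=\frac{|k_0-k_1|^2}{\gamma_{h'}}\,u+O(u^2),
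  \qquad\text{so}\qquad \frac su\to\Delta^2 .
\end{equation}
For large $J$ it follows that $v+s+Ju\le t$ for every offset $v\in[0,u]$.

Fix such an offset, and for $0\le j\le J$ define
\begin{equation}
  \sigma^{(j)}=(\Lambda_{z'})^j\,e^{(v+s){\cal L}_h}\sigma,\qquad
  D_j=D\big(\rho_{v+s+ju}\,\|\,\sigma^{(j)}\big).
\end{equation}
Data processing gives $D_0\le D(\rho\|\sigma)$. \eqn{step}, applied to the
states $\rho_{v+ju}$ and $\sigma^{(j)}$, gives
\begin{equation}
  D_{j+1}\le D_j+F_{v+ju}-F_{v+ju+s}.
\end{equation}
After $J$ steps, evolve both states with ${\cal L}_h$ for the remaining time
$t-v-s-Ju$. The first becomes $e^{t{\cal L}_h}\rho$. The second has been
attenuated in total by $e^{-k_ht}(z'/z)^J=e^{-k_{h'}t}$, so it becomes
$e^{t{\cal L}_{h'}}\sigma$. Hence
\begin{equation}
  D\big(e^{t{\cal L}_h}\rho\,\|\,e^{t{\cal L}_{h'}}\sigma\big)
  \le D(\rho\|\sigma)+\sum_{j=0}^{J-1}\big(F_{v+ju}-F_{v+ju+s}\big).
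\end{equation}
Only the sum depends on $v$. Its average over $v\in[0,u]$ is
\begin{equation}
  \frac1u\int_0^{Ju}(F_r-F_{r+s})\,dr
  =\frac1u\int_0^s(F_r-F_{Ju+r})\,dr
  \le\frac su\,(F_0-F_t).
\end{equation}
Letting $J\to\infty$ and using \eqn{s}, we obtain
\begin{equation}
  \label{eq:wait}
  D\big(e^{t{\cal L}_h}\rho\,\|\,e^{t{\cal L}_{h'}}\sigma\big)
  \le D(\rho\|\sigma)
   +\Delta^2\left[F(\rho)-F\big(e^{t{\cal L}_h}\rho\big)\right].
\end{equation}

The rest is the usual telescoping argument for adaptive
discrimination~\cite{wbhk}. The relative entropy starts at zero. The control
operations and the final measurement cannot increase it. By \eqn{wait}, each
wait increases it by at most $\Delta^2$ times the corresponding term of
\eqn{sigma}. This proves \eqn{main}.

Suppose both error probabilities are at most $\eps<1/2$. The verdict $h$ has
probability at least $1-\eps$ when the charge is $h$, and at most $\eps$
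otherwise. Data processing gives $D(P_h\|P_{h'})\ge d(\eps)$, which proves the
lower bounds in \eqn{cost}. An electroscope that starts in equilibrium
therefore needs work
\begin{equation}
  \label{eq:work}
  W_h\ge k_BT\,\frac{d(\eps)}{\Delta^2}.
\end{equation}

We can also bound the quantities discussed in~\cite{pm}. Let the two charges
be equally likely at the start, and let $\pi$ be the probability of charge
one given the record. Put $L=|\ln[\pi/(1-\pi)]|$ and $x=L\tanh(L/2)$. The
average of $x$ over records is
\begin{equation}
  \ev{x}=\tfrac12\left[D(P_0\|P_1)+D(P_1\|P_0)\right]\le\Delta^2\bar\Sigma,
  \qquad \bar\Sigma=\tfrac12(\Sigma_0+\Sigma_1).
\end{equation}
The information gained is $I=\ln2-H(\pi)$, with $H$ the binary entropy. The
remaining charge uncertainty, in units of the electron charge, is
$q=\sqrt{\pi(1-\pi)}$. Differentiation gives
\begin{equation}
  \frac{dI}{dx}=\frac{L}{2(L+\sinh L)},\qquad
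  \frac{dq}{dx}=-\frac{\sinh(L/2)}{2(L+\sinh L)} .
\end{equation}
The magnitudes of both derivatives decrease with $L$. For the second, this is
the inequality $\sinh^3\theta\ge\theta\cosh\theta-\sinh\theta$ at
$\theta=L/2$, which follows by differentiating both sides. So $I$ is
increasing and concave in $x$, while $q$ is decreasing and convex. Define
$\eps_*\le1/2$ by $d(\eps_*)=\Delta^2\bar\Sigma$. Jensen's inequality bounds
the mutual information and the mean uncertainty by
\begin{equation}
  \label{eq:info}
  \ev{I}\le\ln2-H(\eps_*),\qquad
  \ev{q}\ge\sqrt{\eps_*(1-\eps_*)} .
\end{equation}
For large $\bar\Sigma$ the last bound falls as $\exp(-\Delta^2\bar\Sigma/2)$.
In~\cite{pm} the measurement rate is the decay rate of $\ev{q}$. Its long time
value can thus never exceed $\Delta^2/2$ times the mean rate of entropy
production.

Finally, let $\gamma_0=\gamma_1=\gamma_M$, and treat $\dw$ as a continuous
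parameter on which the likelihood of the record depends differentiably.
Divide \eqn{main} by $\dw^2$ and let $\dw\to0$. By Fatou's lemma, the Fisher
information at $\dw=0$ is at most $2\Sigma_0/\gamma_M^2$. Writing
$k_BT\Sigma_0=Pt$, for a dissipated power $P$ and a time $t$, the
Cram\'er--Rao bound becomes
\begin{equation}
  \dw_{\text{rms}}\ge\gamma_M\sqrt{\frac{k_BT}{2Pt}} .
\end{equation}
This has the form of the classical thermomechanical limit~\cite{eyr}. Once
$P$ is understood as the rate at which free energy is lost, it holds at all
temperatures and for all quantum probes.

For the device of Cleland and Roukes~\cite{cr98}, the data collected
in~\cite{pm} are $T=4.2\,$K, a resonance at $2.6\,$MHz, a quality factor of
$6.5\times10^3$ and a shift of $0.1\,$Hz per electron. If all the damping is
mechanical, $\Delta=2.5\times10^{-4}$. Reading one electron with
$\eps=10^{-6}$ then requires $\Sigma_h\ge2.2\times10^8$, or a work of about
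$1.3\times10^{-14}\,$J, whatever electronics are attached.

\section{Conditional description}
\label{sec:protocols}

We now construct measurements that reach these limits, and follow the
observer's knowledge as their results arrive. They all use one building
block. It is a discrete version of a critically coupled line, tuned so that
a probe is not reflected at all if the charge has a chosen value $g$.

Work in the frame rotating at the frequency for charge $g$. A wait of length
$u$ multiplies the amplitude of the cantilever by
$\zeta=\lambda e^{-(k_h-k_g)u}$, where $\lambda=e^{-\gamma_gu/2}$. Put
$\mu=\sqrt{1-\lambda^2}$. Take line modes $b_0,\dots,b_J$, and define the
probe mode
\begin{equation}
  f=\frac{b_0+\mu(b_1+\dots+b_J)}{\sqrt{1+J\mu^2}} .
\end{equation}
It may be correlated with a reference mode $f_R$ held in the apparatus. The
cantilever and all the line modes orthogonal to $f$ start in the state
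$\tau$. Swap $b_0$ into the cantilever. Then for $j=1,\dots,J$, wait a time
$u$ and apply the beam splitter
\begin{equation}
  (c,\,b_j)\to(\lambda c+\mu b_j,\ \mu c-\lambda b_j).
\end{equation}
At the end, reset the cantilever to $\tau$.

Let $c_j$ and $y_j$ be the coefficients of $f/\sqrt{1+J\mu^2}$ in the
cantilever and in the outgoing mode $b_j$ after step $j$. They obey
\begin{equation}
  c_0=1,\qquad c_j=\lambda\zeta c_{j-1}+\mu^2,\qquad
  y_j=\mu(\zeta c_{j-1}-\lambda).
\end{equation}
If $h=g$ then $\zeta=\lambda$, so $c_j=1$ and $y_j=0$ for every $j$.
Otherwise $y_j$ converges to $\mu(\zeta-\lambda)/(1-\lambda\zeta)$. In that
case the reflected fraction $R_J=\sum_j|y_j|^2/(1+J\mu^2)$ satisfies
\begin{equation}
  \lim_{J\to\infty}\frac{R_J}{1-R_J}
  =\frac{|\zeta-\lambda|^2}{(1-\lambda^2)(1-|\zeta|^2)},
\end{equation}
and the right side tends to $\Delta^2$ as $u\to0$.

Let $w$ be the normalised outgoing mode $\sum_jy_j^*b_j$, formed with the
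coefficients for $h\ne g$. The whole network, bath modes included, is linear
and conserves quanta. So $w$ is a multiple of $f$ plus a combination of modes
that are in the state $\tau$ and independent of the probe. From $f$ to $w$,
the block is therefore the channel $\Lambda_0$ if $h=g$, and
$\Lambda_{\sqrt{R_J}}$ if not. Mixing $w$ with one more thermal mode lowers
$R_J$ to any smaller value. Given any $R>0$ with
\begin{equation}
  \label{eq:R}
  \frac{R}{1-R}<\Delta^2,
\end{equation}
we can thus realise exactly the pair of channels $\Lambda_0$ and
$\Lambda_{\sqrt R}$, for either tuning, with a suitable $u$ and every large
$J$.

The cost of a block is found from $G$, the relative entropy to the state in
which every mode is thermal. Beam splitters preserve $G$, each wait lowers it
by the entropy produced, and discarding modes can only lower it further.
Hence
\begin{equation}
  \label{eq:block}
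  \Sigma_h(\text{block})\le G(f,f_R)-G(w,f_R),
\end{equation}
where the terms are evaluated on the states of the modes named.

Consider first a coherent drive. Tune the block to $g=h'$, and let $f$ be a
thermal state displaced by $\alpha$, for which $G=\beta|\alpha|^2$. Then
$\Sigma_h\le\beta(1-R)|\alpha|^2$. As in Kennedy's receiver~\cite{kennedy},
count the quanta in $w$. Announce $h$ if the count is at least
$(1-\eta)R|\alpha|^2$, where $\eta>0$ is small.

If the charge is $h$, the count has mean $R|\alpha|^2+\nbar$ and variance
$(2\nbar+1)R|\alpha|^2+\nbar(\nbar+1)$. By Chebyshev's inequality, the error
probability $\eps_h$ tends to zero as $|\alpha|$ grows. If the charge is $h'$,
the count is thermal, and
\begin{equation}
  \eps_{h'}\le\exp\left[-\beta(1-\eta)R|\alpha|^2\right].
\end{equation}
Now prescribe any rate of entropy production $\dot\Sigma$, and choose
$\beta(1-R)|\alpha|^2=\dot\Sigma t$ for a block of length $t=Ju$. Then
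$\eps_{h'}$ decays at a rate of at least $(1-\eta)\dot\Sigma R/(1-R)$, which
can be brought arbitrarily close to $\Delta^2\dot\Sigma$. No protocol with
$\Sigma_h\le\dot\Sigma t$ and $\eps_h\to0$ does better, by \eqn{main} and the
inequality $D(P_h\|P_{h'})\ge(1-\eps_h)\ln(1/\eps_{h'})-\ln2$. The optimal
error exponent per unit time is therefore exactly $\Delta^2\dot\Sigma$, at
every power and temperature.

To reach the bound at a fixed error probability, the information must arrive
in small steps with none of it lost in detection. For this we use correlated
thermal probes, which have also been considered in metrology~\cite{sped}.
Prepare the modes $(f\pm f_R)/\sqrt2$ in independent thermal states with
occupations $\nbar\pm\xi$, where $\xi$ is small. Equivalently, $f$ and $f_R$
each have occupation $\nbar$, and $\ev{f^\dagger f_R}=\xi$.

The block preserves the occupations, and changes the correlation to $x=0$ if
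$h=g$, or to $x=\sqrt R\,\xi$ if not. In both cases the modes
$(w\pm f_R)/\sqrt2$ are independent and thermal, with occupations
$\nbar\pm x$. The two possible states commute, so counting the quanta $m_\pm$
in these modes loses nothing. Let $Q_x$ be the distribution of the counts,
which is a product of two geometric distributions. Expansion in $x$ gives
\begin{align}
  \ln\frac{Q_x}{Q_0}&=\frac{x\,(m_+-m_-)}{\nbar(\nbar+1)}
      +O(x^2)(1+m_++m_-),\label{eq:llr}\\
  D(Q_x\|Q_0)&=\frac{x^2}{\nbar(\nbar+1)}+O(x^4),\label{eq:kl}
\end{align}
and $D(Q_0\|Q_x)$ has the same leading term. The value of $G$ for a pair of
modes with correlation $x$ is $D(Q_x\|Q_0)$.

Put $\kappa=R\xi^2/[\nbar(\nbar+1)]$. From now on $R$ is fixed, and $o(1)$
refers to the limit $\xi\to0$. Equations~\ref{eq:block} and~\ref{eq:kl} give
\begin{equation}
  \label{eq:price}
  \Sigma_h(\text{block})\le\kappa\,(1+o(1))\times
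  \begin{cases}(1-R)/R,& g\ne h,\\ (1-R)/R+1,& g=h.\end{cases}
\end{equation}

We repeat the block with fresh probes, keeping only the counts. These are
classical, so the entropy produced by each block is the average of its values
conditioned on earlier results. Let the true charge be $h$, and now let $L$
denote the logarithm of the likelihood ratio of $h$ to $h'$, given the counts
so far. By Equations~\ref{eq:llr} and~\ref{eq:kl}, its increment $\ell$ in one
block has conditional moments
\begin{equation}
  \label{eq:moments}
  \ev{\ell}=\kappa(1+o(1)),\qquad
  \ev{\ell^2}=2\kappa(1+o(1)),\qquad
  \ev{|\ell|^3}=o(\kappa),
\end{equation}
whichever tuning is used. Following Wald~\cite{wald}, stop as soon as
$|L|\ge B$ and announce the more likely charge. Let $N$ be the number of
blocks used.

Summing the first relation in \eqn{moments} up to the stopping time gives
$\ev{L_N}=(1+o(1))\kappa\ev{N}$. Summing the third shows that the largest
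step, and so the overshoot $|L_N|-B$, has third moment $o(\kappa\ev{N})$.
Hence
\begin{equation}
  (1+o(1))\,\kappa\ev{N}\le B+o(1)\,\big(\kappa\ev{N}\big)^{1/3}.
\end{equation}
This argument may be applied first to a truncated test, with estimates
independent of the truncation. It shows that $\ev{N}$ is finite, that
$\kappa\ev{N}$ stays bounded, and that the mean overshoot tends to zero.

A record that ends at the lower threshold is $e^{L_N}$ times as likely under
$h$ as under $h'$. So $\eps_h=e^{-B}(1-\eps_{h'})+o(1)$ for both values of
$h$. Both errors therefore converge to $\eps=1/(1+e^B)$, and
\begin{equation}
  \label{eq:length}
  \kappa\ev{N}\to B(1-2\eps)=d(\eps).
\end{equation}
If every block is tuned to $g=h'$, Equations~\ref{eq:price}
and~\ref{eq:length} give
\begin{equation}
  \label{eq:one}
  \Sigma_h\le\frac{1-R}{R}\,d(\eps)+o(1).
\end{equation}

To be economical for both charges, we adapt the experiment to the current
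best guess, in the manner of Chernoff~\cite{chernoff}. Tune each block to the
charge that is currently \emph{less} likely, breaking ties arbitrarily. The
more expensive case of \eqn{price} then occurs only in blocks that start with
$L\le0$. Let $N_-$ be the number of these.

Take $\eta>0$ and a smooth function $0\le\chi\le1$, equal to one for $L\le0$
and to zero for $L\ge\eta$. Define $\phi$ by $\phi(0)=0$ and
\begin{equation}
  \phi'(L)=\int_{-\infty}^Le^{r-L}\chi(r)\,dr .
\end{equation}
Then $\phi''+\phi'=\chi$, the first three derivatives of $\phi$ are bounded,
and $\phi\le1+\eta$. By Taylor's theorem and \eqn{moments}, one block changes
the mean of $\phi(L)$ by $\kappa(\chi(L)+o(1))$, uniformly in $L$. Summing up
to the stopping time gives $\kappa\ev{N_-}\le1+\eta+o(1)$. Therefore, for
both charges at once,
\begin{equation}
  \label{eq:two}
  \Sigma_h\le\frac{1-R}{R}\,d(\eps)+1+\eta+o(1).
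\end{equation}

By \eqn{R}, $(1-R)/R$ can be made arbitrarily close to $1/\Delta^2$. Choose
$B$ slightly above $\ln[(1-\eps)/\eps]$ for the required $\eps$, take $\xi$
and $\eta$ small, and truncate the test after sufficiently many blocks. This
gives a finite protocol with both errors at most $\eps$, and truncation can
only lower its cost. Equations~\ref{eq:one} and~\ref{eq:two} then complete
the proof of \eqn{cost}.

In the limit $\xi\to0$, the final probability of the charge announced is
$1-\eps$ on every record. The same protocol thus approaches both of the
values in \eqn{info}, with at most one extra unit of entropy production.

\section{Discussion}

At zero temperature, the measurement rate of the electroscope can be compared
with its decoherence rate~\cite{pm}. At nonzero temperature we have found an
exact comparison with its rate of entropy production. The constant of
proportionality depends only on the two complex resonant frequencies.
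Squeezing, entanglement and error correction may make a measurement faster,
or reduce the number of phonons it needs, but they cannot reduce its
dissipation below \eqn{cost}. In particular, if fast control drives the error
to zero in a fixed time, the entropy production must diverge.

\eqn{homodyne} shows what this means in practice. When
$k_BT\gg\hbar\omega_0$, the conventional scheme, critically coupled to a line
at the temperature of the cantilever, already gains relative entropy at the
greatest rate its dissipation allows. When $k_BT\ll\hbar\omega_0$ it falls
short by a factor of about $\hbar\omega_0/2k_BT$, which counting recovers.

Our results are exact within \eqn{master}, and share its limitations. It
treats the charge as conserved, and the bath as Markovian with the same
occupation at both frequencies. The second assumption neglects the small
amount of information carried by the equilibrium state itself. The quantity
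$\Sigma_h$ counts friction in the cantilever only. Imperfect counters, and
the erasure of the record, add to the work, so \eqn{work} is a lower bound
that real devices will exceed.

Two questions remain. The optimum for both charges together has been located
only to within one unit of entropy, although for the device of~\cite{cr98}
this is less than one part in $10^8$ at $\eps=10^{-6}$. Also, the protocol
that reaches \eqn{cost} at a fixed error uses weak probes and is slow. The
coherent drive is optimal at any power, but only for the long time error
exponent. It would be interesting to find the least dissipation when the
error and the duration are both fixed.

\end{document}
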